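\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\hh}{\mathbf{h}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[The renormalized stochastic pressure equation]{A short proof of solvability for the renormalized stochastic pressure equation}
\author{Claude}
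\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Wick-renormalized equation
\[
-\nabla\cdot\bigl(e^{\diamond(-\beta X)}\diamond\nabla U\bigr)
=\nabla\cdot\bigl(e^{\diamond(-\beta X)}\diamond\mathbf F\bigr)
\]
on the torus $\T^d$, where $X$ is a log-correlated Gaussian field, $d\ge2$ and $0<\beta<\sqrt d$. Avelin, Kuusi, Nummi, Saksman, T\"olle and Viitasaari proved that it has a unique solution in the form of an integral against Gaussian multiplicative chaos. We give a short proof of their theorem, with explicit integrability exponents. After a translation, all the $S$-transformed equations are solved by a single linear operator. This operator is estimated by the maximum principle and by interior estimates for equations with smooth coefficients. No correctors, Green functions or degenerate elliptic regularity theory are needed.
\end{abstract}

\maketitle
{\small\tableofcontents}

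\section{Introduction}

Let $d\ge2$ and $0<\beta<\sqrt d$. The subject of this note is the stochastic pressure equation
\begin{equation}\label{eq:spde}
-\nabla\cdot\bigl(e^{\diamond(-\beta X)}\diamond\nabla U\bigr)
=\nabla\cdot\bigl(e^{\diamond(-\beta X)}\diamond\mathbf F\bigr)
\quad\text{in }\T^d .
\end{equation}
Here $X$ is a log-correlated Gaussian field with covariance $R(y-z)$, the datum $\mathbf F$ is a random vector field, and $\diamond$ is the Wick product. Wick-type pressure equations driven by white noise are treated in the book \cite{HOUZ}. The log-correlated version, a model for the flow of water through rock, was introduced by Avelin, Kuusi, Nummi, Saksman, T\"olle and Viitasaari, on an interval in \cite{A1} and on the torus in \cite{A}.

In \cite{A}, equation \eqref{eq:spde} is interpreted through the $S$-transform at the points $\beta X(z)$. This gives one deterministic equation for each $z\in\T^d$:
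\begin{equation}\label{eq:pde}
-\nabla_y\cdot\bigl(w(y-z)\nabla_y u(y;z)\bigr)
=\nabla_y\cdot\bigl(w(y-z)\ff(y;z)\bigr),
\qquad w:=e^{-\beta^2R}.
\end{equation}
The weight vanishes like $|y-z|^{\beta^2}$ at the pole $y=z$. To recover $U(y)$ from $u(y;\cdot)$ one needs $(d-\beta^2)/2$ square integrable derivatives with respect to the position of the pole, and this is the main difficulty. We give a new proof of the following result, which is \cite[Theorems 1.1 and 3.3]{A}.

\begin{theorem}\label{thm:intro}
If the $S$-transform $\ff$ of $\mathbf F$ is sufficiently regular, then \eqref{eq:spde} has a unique solution in the sense of Definition~\ref{def:solution}. It has the form
\[
U(y)=\int_{\T^d}\varphi(y;z)\,d\mu_\beta(z),\qquad y\in\T^d,
\]
with a deterministic kernel $\varphi$ and the Gaussian multiplicative chaos $\mu_\beta$ of $X$.
\end{theorem}

Theorem~\ref{thm:main} is the precise version. Its proof starts from the identity
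\begin{equation}\label{eq:key}
u(y;z)=\bigl(T\bg(\cdot;z)\bigr)(y-z),\qquad \bg(x;z):=\ff(x+z;z),
\end{equation}
where $T$ is the solution operator for the pole at the origin. Since $T$ does not depend on $z$, a derivative in $z$ falls either on the datum $\bg$ or on the argument $y-z$. Derivatives of the first kind commute with $T$. Each derivative of the second kind costs a factor $|y-z|^{-1}$, by interior estimates. Near the pole we need to know only that solutions are bounded, and this follows by cutting the datum into dyadic shells.

\subsection{Relation to earlier work}

The notion of solution and the reduction to regularity in $z$ are due to \cite{A1,A}. The only earlier proof of that regularity known to us is in \cite[Section 4]{A}. There the pole is moved by a diffeomorphism which is a translation near $z$ and the identity near $y$. This perturbs the coefficients. The perturbation is expanded into a hierarchy of correctors, which are estimated inductively using Green function bounds based on \cite{FJK}, the H\"older theory of \cite{FKS}, and decay estimates for gradients. Odd dimensions require an additional interpolation.

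We keep from \cite{A} the idea of moving the pole, but translate the whole torus. The coefficients are then not perturbed, and the Leibniz rule takes the place of the corrector expansion. All dimensions are treated together, and no result of \cite{A1,A,FJK,FKS} is used. We quote only the second moment formula \eqref{eq:gmc}, the classical interior estimate \eqref{eq:classical}, and unweighted Poincar\'e and Sobolev inequalities.

The boundedness of solutions is not new; see \cite{FKS}, and \cite[Theorem 1.1]{CFV} for H\"older estimates with the same threshold $q>d+\beta^2$ as ours. Our direct proof combines two standard devices, Stampacchia's truncation (see \cite[Section 8.1]{GT}) and rescaling on dyadic shells, as in the theory of conical points \cite{Kon}. We also reprove the multiplier bound \cite[Lemma 2.5]{A}. There we make the positivity argument of \cite{A} quantitative, guided by the ``one big jump'' principle for compound Poisson laws \cite{EGV}.

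\subsection{Notation}

The measure $dx$ on $\T^d=\R^d/(2\pi\Z)^d$ is normalized to have mass one. For $x\in\T^d$, let $|x|$ be the distance to the origin and $\rho(x):=\min\{|x|,1\}$. We put $B_r:=\{|x|<r\}$ and $\langle n\rangle:=(1+|n|^2)^{1/2}$. The space $H^s=W^{s,2}(\T^d)$ has the squared norm $\sum_n\langle n\rangle^{2s}|\widehat v(n)|^2$. Throughout,
\[
a:=\beta^2\in(0,d),\qquad s_\beta:=\frac{d-a}{2},\qquad
m:=\Bigl\lfloor\frac{d+1}{2}\Bigr\rfloor,
\quad\text{so that}\quad 1<\frac dm\le2 .
\]
We write $L^q(w):=L^q(\T^d,w\,dx)$ and $w_z:=w(\cdot-z)$. The space $H^1(w)$ is the completion of $C^\infty(\T^d)$ in the norm $\|v\|_{L^2(w)}+\|\nabla v\|_{L^2(w)}$. Constants implied by $\lesssim$ and $\asymp$ depend only on $d$, $\beta$, $R$ and the exponents involved.

\subsection{The plan}

Section~\ref{sec:fields} identifies the range of the $S$-transform. Section~\ref{sec:main} states the main theorem and reduces it to a deterministic estimate, which is proved in Section~\ref{sec:reg}. Appendix~\ref{app}, which is not needed for the main theorem, recovers the endpoint regularity of \cite[Theorem 4.1]{A} as well.

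\section{Log-correlated fields and the $S$-transform}\label{sec:fields}

\subsection{The field and its chaos measure}

Let $X$ be a real, centered, stationary Gaussian field on $\T^d$. We assume that its covariance $R$ is smooth away from the origin and satisfies
\begin{equation}\label{eq:R}
R+\log\rho\in C(\T^d),\qquad
|\nabla^jR|\lesssim\rho^{-j}\quad(j\ge1),\qquad
\widehat R(n)\asymp\langle n\rangle^{-d}.
\end{equation}
In particular $w\asymp\rho^a$ and $1/w\in L^1$.

The field of \cite{A} has these properties. Its covariance, normalized so that the logarithm has coefficient one, is $R(x)=|\mathbb S^{d-1}|^{-1}\sum_n\langle n\rangle^{-d}e^{in\cdot x}$. The identity $\Gamma(d/2)\langle n\rangle^{-d}=\int_0^\infty t^{d/2-1}e^{-t\langle n\rangle^2}dt$ and Poisson summation give, for $x\in\R^d$,
\[
R(x)=\sum_{k\in\Z^d}K_0(|x+2\pi k|),\qquad
K_0(r)=\frac12\int_0^\infty e^{-t-r^2/(4t)}\,\frac{dt}{t}.
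\]
The Bessel function $K_0$ and its derivatives decay exponentially. Moreover $K_0(r)=-I_0(r)\log r+J(r)$, where $I_0$ and $J$ are even entire functions and $I_0(0)=1$. This gives \eqref{eq:R}. We never need $R+\log\rho$ to be smooth at the origin.

Since $a<d$, the chaos measure $d\mu_\beta=e^{\diamond\beta X(z)}dz$ is obtained by mollifying $X$ and passing to the limit in $L^2(\Omega)$; see \cite{Ber,RV}. Writing $\mu_\beta(\varphi)=\int\varphi\,d\mu_\beta$, one has for smooth real $\varphi$ and $\psi$
\begin{equation}\label{eq:gmc}
\E[\mu_\beta(\varphi)\mu_\beta(\psi)]=\int_{\T^d}\psi\,G\varphi\,dz,
\qquad G\varphi:=H*\varphi,\quad H:=e^{aR}.
\end{equation}
Let $L^2_\beta(\Omega)$ be the closure in $L^2(\Omega)$ of $\{\mu_\beta(\varphi):\varphi\in C^\infty(\T^d)\}$.

\subsection{The range of the $S$-transform}

\begin{lemma}\label{lem:H}
For all $n\in\Z^d$ we have $\widehat H(n)\asymp\langle n\rangle^{a-d}$.
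\end{lemma}

\begin{proof}
Since $0<H\in L^1$, we may assume $n\ne0$.

\emph{Upper bound.} Take a cutoff $\chi$ supported in $B_{2/|n|}$, equal to one on $B_{1/|n|}$, with $|\nabla^j\chi|\lesssim|n|^j$. By \eqref{eq:R}, $|\nabla^jH|\lesssim\rho^{-a-j}$. Integrating by parts $d$ times,
\[
|\widehat H(n)|\lesssim\|\chi H\|_{L^1}+|n|^{-d}\|\nabla^d((1-\chi)H)\|_{L^1}\lesssim|n|^{a-d}.
\]

\emph{Lower bound.} Write $R=P+Q$ with $\widehat P(k)=e^{-|k|^2/|n|^2}\widehat R(k)$. Both $P$ and $Q$ have nonnegative Fourier coefficients, and hence so do their powers. The smooth even function $P$ is a Gaussian average of $R$ at scale $1/|n|$, so \eqref{eq:R} gives
\[
P(0)\ge\log|n|-C,\qquad -\Delta P(0)=\sum_k|k|^2\widehat P(k)\lesssim|n|^2 .
\]
The Fourier coefficients $b_k=b_{-k}\ge0$ of $e^{aP}$ therefore satisfy
\[
b:=\sum_kb_k=e^{aP(0)}\gtrsim|n|^a,\qquad
\sum_k|k|^2b_k=-ab\,\Delta P(0)\lesssim|n|^2b .
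\]
By symmetry, the set $\{k\cdot n\le0\}$ carries at least half of the mass $b$. By Chebyshev's inequality, $\{|k|>C|n|\}$ carries at most a quarter of it if $C$ is large. So at least a quarter lies where $|n|\le|n-k|\le(C+1)|n|$, and there $\widehat Q(n-k)\ge(1-e^{-1})\widehat R(n-k)\gtrsim|n|^{-d}$.

The series $H=\sum_{j\ge0}e^{aP}(aQ)^j/j!$ converges in $L^1$, because $e^{a|Q|}\in L^1$. All its terms have nonnegative Fourier coefficients. Keeping only $j=1$ gives
\[
\widehat H(n)\ge a\sum_kb_k\widehat Q(n-k)\gtrsim|n|^{a-d}.\qedhere
\]
\end{proof}

By \eqref{eq:gmc} and Lemma~\ref{lem:H}, $\E[\mu_\beta(\varphi)^2]\asymp\|\varphi\|_{H^{-s_\beta}}^2$. Thus $\varphi\mapsto\mu_\beta(\varphi)$ extends to an isomorphism of $H^{-s_\beta}$ onto $L^2_\beta(\Omega)$, which we still write as an integral. Following \cite{A}, the $S$-transform of $Z\in L^2(\Omega)$ is the element $SZ\in H^{s_\beta}$ defined by
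\[
\langle SZ,\psi\rangle=\E[Z\mu_\beta(\psi)],\qquad\psi\in H^{-s_\beta}.
\]
Formally $SZ(z)=\E[Ze^{\diamond\beta X(z)}]$; in \cite{A} this is denoted by $(SZ)(X_\beta(z))$.

\begin{corollary}\label{cor:S}
The maps $G:H^{-s_\beta}\to H^{s_\beta}$ and $S:L^2_\beta(\Omega)\to H^{s_\beta}$ are isomorphisms, and $S^{-1}v=\mu_\beta(G^{-1}v)$.
\end{corollary}

\begin{proof}
The claim for $G$ is Lemma~\ref{lem:H}. By \eqref{eq:gmc} and density, $S\mu_\beta(\varphi)=G\varphi$.
\end{proof}

\section{Main result}\label{sec:main}

Formally, the $S$-transform turns Wick products into ordinary products and sends $e^{\diamond(-\beta X(y))}$ to $w(y-z)$. It thus turns \eqref{eq:spde} into \eqref{eq:pde}, with $u(y;\cdot)=SU(y)$ and $\ff(y;\cdot)=S\mathbf F(y)$. This motivates the following notion from \cite[Definition 3.2]{A}. We fix the additive constant as in \cite[Theorem 4.1]{A}.

\begin{definition}\label{def:solution}
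For $z\in\T^d$, let $u(\cdot;z)\in H^1(w_z)$ be the weak solution of \eqref{eq:pde} with $\int u(y;z)\,dy=0$. Equation \eqref{eq:spde} is \emph{solvable in $L^2_\beta(\Omega)$} if $u(y;\cdot)\in H^{s_\beta}$ for every $y\in\T^d$. A \emph{solution} is a family $U(y)\in L^2_\beta(\Omega)$ with $SU(y)=u(y;\cdot)$ for every $y$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $0<\beta<\sqrt d$. Let $\mathbf F(y)\in L^2(\Omega)^d$ for $y\in\T^d$, and suppose that $\ff(y;z)=S\mathbf F(y)(z)$ satisfies
\begin{equation}\label{eq:hyp}
\|\ff\|_*:=\sum_{|\alpha_1|+|\alpha_2|\le m}
\bigl\|\partial_y^{\alpha_1}\partial_z^{\alpha_2}\ff\bigr\|_{L^p_z(\T^d;L^q_y(w_z))}<\infty
\end{equation}
for some $p>d$ and $q>d+\beta^2$. Then \eqref{eq:spde} is solvable in $L^2_\beta(\Omega)$. Its unique solution is
\[
U(y)=\int_{\T^d}\varphi(y;z)\,d\mu_\beta(z),\qquad
\varphi(y;\cdot)=G^{-1}u(y;\cdot)\in H^{-s_\beta},
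\]
and $\sup_y\|U(y)\|_{L^2(\Omega)}\lesssim\|\ff\|_*$.
\end{theorem}

\begin{remark}
In \cite[Theorem 3.3]{A}, condition \eqref{eq:hyp} is imposed with $q>2d-\varepsilon$ and $p>d/\gamma$, for unspecified constants $\varepsilon(\beta,d)>0$ and $\gamma(\beta,d,q)\in(0,1)$. Theorem~\ref{thm:main} gives that statement with $\varepsilon=d-\beta^2$ and any $\gamma\in(0,1)$. The constant $\varepsilon$ in \cite{A} comes from an $L^\infty$ bound for solutions, so it cannot be larger than ours. Indeed, near the origin the unbounded function $v=\log\log(1/|x|)$ solves the equation with datum $-\nabla v\in L^{d+\beta^2}(w)$.
\end{remark}

\begin{remark}
Under \eqref{eq:hyp}, $\ff(\cdot;z)\in L^q(w_z)$ for almost every $z$. We may assume this for all $z$, because changing $\ff$ for a null set of $z$ changes $u(y;\cdot)$ only on that set. By Lemmas~\ref{lem:T} and~\ref{lem:pointwise} below, $u(\cdot;z)$ then exists, is unique, and is continuous away from $z$. Thus $u(y;z)$ has a definite value whenever $y\ne z$.
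\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $s_\beta<d/2$, Theorem~\ref{thm:reg} below gives $\|u(y;\cdot)\|_{H^{s_\beta}}\lesssim\|\ff\|_*$ for every $y$. All the assertions now follow from Corollary~\ref{cor:S}.
\end{proof}

\section{Regularity for the deterministic equation}\label{sec:reg}

It remains to prove the following estimate.

\begin{theorem}\label{thm:reg}
Assume \eqref{eq:hyp} with $p>d$ and $q>d+a$. Then the mean-zero solutions of \eqref{eq:pde} satisfy, for every $s<d/2$,
\[
\sup_{y\in\T^d}\|u(y;\cdot)\|_{H^s}\lesssim\|\ff\|_* .
\]
\end{theorem}

Our measures are finite, so we may assume that $p,q<\infty$. For a vector field $\hh$ on $\T^d$ we put
\[
\|\hh\|_j:=\sum_{i=0}^j\|\nabla^i\hh\|_{L^q(w)},
\qquad\text{and we set}\quad\kappa:=1-\frac{d+a}{q}>0 .
\]

\subsection{Basic bounds for a fixed pole}

For dyadic $r\in\{1,\frac12,\frac14,\dots\}$ consider the shells
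\[
A_r:=\{r/2<\rho\le r\}\ \subset\ A_r^*:=\{r/4<\rho<2r\}.
\]
The $A_r$ partition $\T^d\setminus\{0\}$, and $w\asymp r^a$ on $A_r^*$. The sets $A_1$ and $A_1^*$ are complements of balls, and the other shells are dilates of two fixed annuli. All are connected, as $d\ge2$, so the usual Poincar\'e inequality holds on them with constant $Cr$.

\begin{lemma}\label{lem:T}
For every $\hh\in L^2(w)$ there is a unique $v=:T\hh\in H^1(w)$ with $\int v\,dx=0$ and
\begin{equation}\label{eq:weak}
\int_{\T^d}w\,(\nabla v+\hh)\cdot\nabla\phi\,dx=0\qquad\text{for all }\phi\in H^1(w).
\end{equation}
The map $T:L^2(w)\to H^1(w)$ is linear and bounded, and $\|\nabla T\hh\|_{L^2(w)}\le\|\hh\|_{L^2(w)}$.
\end{lemma}

\begin{proof}
For $\phi\in C_c^\infty(B_1)$, integration by parts gives
\[
(d+a)\int|x|^a\phi^2\,dx=-2\int|x|^a\phi\,x\cdot\nabla\phi\,dx,
\]
whence $\|\phi\|_{L^2(w)}\lesssim\|\nabla\phi\|_{L^2(w)}$. Let $v$ be smooth, with mean $c$ over $A_1$. Take $\phi=\chi\cdot(v-c)$, where $\chi\in C_c^\infty(B_1)$ equals one on $B_{1/2}$. Together with the Poincar\'e inequality on $A_1$, this yields $\|v-c\|_{L^2(w)}\lesssim\|\nabla v\|_{L^2(w)}$. Since $1/w\in L^1$, the space $L^2(w)$ embeds in $L^1$, so $c$ may be replaced by $\int v\,dx$. Hence $\|\nabla v\|_{L^2(w)}$ is an equivalent Hilbert norm on the mean-zero functions in $H^1(w)$, and the Riesz representation theorem applies.
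\end{proof}

We use the following classical interior estimate. Let $V'\Subset V\subset\R^d$ be bounded open sets, $j\ge0$ and $d<q<\infty$. Let $\omega>0$ be smooth, with $\log\omega$ bounded in $C^{j+1}(V)$. If $\hh\in W^{j,q}(V)$ and $v\in W^{1,2}(V)$ is a weak solution of $\nabla\cdot(\omega(\nabla v+\hh))=0$, then $v$ is of class $C^j$ and
\begin{equation}\label{eq:classical}
\|v\|_{C^j(V')}\le C\bigl(\|v\|_{L^2(V)}+\|\hh\|_{W^{j,q}(V)}\bigr),
\end{equation}
where $C$ depends only on $V,V',j,q$ and the bound for $\log\omega$. For $j=0$ this is contained in \cite[Theorem 8.24]{GT}. For $j\ge1$ it is the interior Schauder estimate \cite[Chapter 6 and Section 8.11]{GT}, since $W^{j,q}$ embeds locally in $C^{j-1,1-d/q}$.

Suppose that $\nabla\cdot(w(\nabla v+\hh))=0$ in $A_r^*$. We apply \eqref{eq:classical} to $v(rx)$, with datum $r\hh(rx)$ and coefficient $\omega(x)=r^{-a}w(rx)$; for $r=1$ we cover $\overline{A_1}$ by finitely many balls. By \eqref{eq:R}, the bounds for $\log\omega$ are uniform in $r$. Since
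\begin{equation}\label{eq:scale}
r\Bigl(\fint_{A_r^*}|\nabla^i\hh|^q\Bigr)^{1/q}\lesssim r^\kappa\|\nabla^i\hh\|_{L^q(w)},
\end{equation}
we obtain
\begin{equation}\label{eq:shell}
r^j\sup_{A_r}|\nabla^jv|\lesssim\Bigl(\fint_{A_r^*}|v|^2\Bigr)^{1/2}
+r^\kappa\bigl(\|\hh\|_0+r\|\hh\|_j\bigr).
\end{equation}

\begin{lemma}\label{lem:pointwise}
Let $j\ge0$ and $\|\hh\|_j<\infty$. Then $T\hh\in C^j(\T^d\setminus\{0\})$ and
\begin{equation}\label{eq:pointwise}
|\nabla^jT\hh|\lesssim\rho^{-j}\|\hh\|_0+\rho^{1-j}\|\hh\|_j .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:shell}, it suffices to show that $\|T\hh\|_{L^\infty}\lesssim\|\hh\|_0$. Let $v_r:=T(\mathbf 1_{A_r}\hh)$, and let $c$ be the mean of $v_r$ over $A_r^*$. Lemma~\ref{lem:T} gives $\int_{A_r^*}w|\nabla v_r|^2\le\int_{A_r}w|\hh|^2$, and on both sides $w\asymp r^a$. By the Poincar\'e inequality and \eqref{eq:scale},
\[
\Bigl(\fint_{A_r^*}|v_r-c|^2\Bigr)^{1/2}
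\lesssim r\Bigl(\fint_{A_r^*}|\hh|^2\Bigr)^{1/2}\lesssim r^\kappa\|\hh\|_0 .
\]
Hence \eqref{eq:shell}, applied to $v_r-c$ with $j=0$, shows that $K:=\sup_{A_r}|v_r-c|\lesssim r^\kappa\|\hh\|_0$.

The maximum principle extends this bound to the whole torus. Indeed, take $\Phi\in C^1(\R)$ with bounded derivative, such that $\Phi=0$ on $[c-K,c+K]$ and $\Phi'>0$ elsewhere. Then $\Phi'(v_r)=0$ on $A_r$, so testing the equation for $v_r$ with $\Phi(v_r)$ gives $\int w\,\Phi'(v_r)|\nabla v_r|^2=0$. Thus $\Phi(v_r)$ is constant, and it vanishes on $A_r$. It follows that $|v_r-c|\le K$ on $\T^d\setminus\{0\}$. As $v_r$ has mean zero, also $|c|\le K$, and therefore
\begin{equation}\label{eq:piece}
\|v_r\|_{L^\infty}\lesssim r^\kappa\|\hh\|_0 .
\end{equation}
Finally, $T\hh=\sum_rv_r$ in $H^1(w)$, and $\sum_rr^\kappa<\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reg}}

Fix $y\in\T^d$. No constant below depends on $y$.

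\smallskip
\noindent\emph{Step 1. Translating the torus.}
Put $\bg(x;z):=\ff(x+z;z)$. The function $x\mapsto u(x+z;z)$ has mean zero and solves \eqref{eq:weak} with datum $\bg(\cdot;z)$. By uniqueness, \eqref{eq:key} holds. That is, $u(y;\cdot)=\psi_{\bg}$, where
\[
\psi_{\bg}(z):=\bigl(T\bg(\cdot;z)\bigr)(y-z),\qquad z\ne y .
\]
Define
\[
M(z):=\|\bg(\cdot;z)\|_0,\qquad
N(z):=\sum_{|\alpha|\le m}\|\partial_z^\alpha\bg(\cdot;z)\|_{m-|\alpha|}.
\]
The derivatives $\partial_x$ and $\partial_z$ of $\bg$ correspond to the derivatives $\partial_y$ and $\partial_y+\partial_z$ of $\ff$, so $\|N\|_{L^p}\lesssim\|\ff\|_*$. It is therefore enough to prove that
\begin{equation}\label{eq:goal}
\|\psi_{\bg}\|_{H^s}\lesssim\|N\|_{L^p}.
\end{equation}
In Steps 2 and 3 we assume that $\bg(x;z)=\sum_n\bg_n(x)e^{in\cdot z}$ is a finite sum with $\|\bg_n\|_m<\infty$.

\smallskip
\noindent\emph{Step 2. Differentiating.}
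The function $\psi_{\bg}(z)=\sum_ne^{in\cdot z}(T\bg_n)(y-z)$ is $C^m$ away from $y$. For $|\alpha|\le m$, the Leibniz rule and the linearity of $T$ give
\[
\partial^\alpha\psi_{\bg}(z)=\sum_{\sigma\le\alpha}\binom{\alpha}{\sigma}(-1)^{|\sigma|}
\bigl(\partial_x^\sigma T[\partial_z^{\alpha-\sigma}\bg(\cdot;z)]\bigr)(y-z).
\]
Apply \eqref{eq:pointwise} to each term. Those with $\sigma\ne\alpha$ are at most $C\rho(y-z)^{1-|\alpha|}N(z)$. Adding the term $\sigma=\alpha$, we get
\begin{equation}\label{eq:deriv}
|\partial^\alpha\psi_{\bg}(z)|\lesssim\rho(y-z)^{-|\alpha|}M(z)+\rho(y-z)^{1-|\alpha|}N(z).
\end{equation}
These classical derivatives are also the weak derivatives on all of $\T^d$. Indeed, $M$ and $N$ are bounded and $m<d$. So the derivatives are integrable, and integration by parts outside a ball of radius $\delta$ about $y$ produces boundary terms of size $O(\delta^{d-1}\delta^{1-m})$, which tend to zero.

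\smallskip
\noindent\emph{Step 3. Integrating.}
By the triangle inequality, $M$ is Lipschitz and $M+|\nabla M|\lesssim N$ almost everywhere. Since $p>d$, the embedding $W^{1,p}\subset L^\infty$ gives $\|M\|_{L^\infty}\lesssim\|N\|_{L^p}$. Let $1<\ell<d/m$. Then $\rho^{-m}\in L^\ell$. Also, by H\"older's inequality,
\[
\|\rho(y-\cdot)^{1-m}N\|_{L^{d/m}}\lesssim\|N\|_{L^p},
\qquad\text{because}\quad\frac{m-1}{d}+\frac1p<\frac md .
\]
Thus \eqref{eq:deriv} yields $\|\psi_{\bg}\|_{W^{m,\ell}}\lesssim\|N\|_{L^p}$. We now use the Sobolev embedding
\begin{equation}\label{eq:sobolev}
W^{m,\ell}(\T^d)\subset H^{m+d/2-d/\ell},\qquad1<\ell\le2,
\end{equation}
which follows from \cite[Theorem 6.5.1]{BL} by localization. The exponent on the right tends to $d/2$ as $\ell\uparrow d/m$. This proves \eqref{eq:goal} for finite sums.

\smallskip
\noindent\emph{Step 4. General data.}
Let $\bg^{(k)}$ be the Fej\'er means of $\bg$ in the variable $z$. They are finite sums as above, and they converge to $\bg$ in $L^p_z(\T^d;L^q_x(w))$. By Minkowski's inequality, passing from $\bg$ to $\bg^{(k)}$ does not increase $\|N\|_{L^p}$. Lemma~\ref{lem:pointwise} with $j=0$ gives
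\[
|\psi_{\bg^{(k)}}(z)-\psi_{\bg}(z)|\lesssim\|\bg^{(k)}(\cdot;z)-\bg(\cdot;z)\|_0,\qquad z\ne y .
\]
Hence $\psi_{\bg}$ is measurable and $\psi_{\bg^{(k)}}\to\psi_{\bg}$ in $L^p$. In particular the Fourier coefficients converge, and \eqref{eq:goal} follows by Fatou's lemma.\qed

\appendix
\section{The endpoint $s=d/2$}\label{app}

The regularity theorem in \cite{A} is stated for $H^{d/2}$. This too follows from our argument, if one adds the classical Harnack inequality on spheres around the pole, as in \cite{GS}.

\begin{proposition}
Theorem~\ref{thm:reg} also holds for $s=d/2$.
\end{proposition}

\begin{proof}
Let $v_r$ be as in the proof of Lemma~\ref{lem:pointwise}; its datum vanishes in $B_{r/2}$. For $0<t\le r/4$, let $\lambda(t)$ and $\Lambda(t)$ be the minimum and maximum of $v_r$ on $\partial B_t$. Choose $\Phi$ as before, now vanishing exactly on $[\lambda(t)-\delta,\Lambda(t)+\delta]$. Then $\Phi(v_r)$ vanishes near $\partial B_t$, so $\mathbf 1_{B_t}\Phi(v_r)\in H^1(w)$. Testing with this function and letting $\delta\downarrow0$ shows that $\lambda(t)\le v_r\le\Lambda(t)$ in $B_t\setminus\{0\}$.

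On $\{t/4<|x|<t\}$, the function $v_r-\lambda(t)$ is a nonnegative solution of a homogeneous equation whose ellipticity ratio is bounded independently of $t$. Harnack's inequality \cite[Corollary 8.21]{GT} gives a constant $C>1$ with
\[
\Lambda(t/2)-\lambda(t)\le C\bigl(\lambda(t/2)-\lambda(t)\bigr).
\]
Consequently $\Lambda(t/2)-\lambda(t/2)\le(1-1/C)(\Lambda(t)-\lambda(t))$. Iterating and using \eqref{eq:piece}, we find $\theta\in(0,\kappa)$ such that
\[
\osc_{\{0<\rho<t\}}v_r\lesssim(t/r)^\theta r^\kappa\|\hh\|_0\qquad\text{for all }t>0 .
\]
Summing over $r$ gives $\osc_{A_t^*}T\hh\lesssim t^\theta\|\hh\|_0$ for dyadic $t$.

Now apply \eqref{eq:shell} to $T\hh$ minus its mean over $A_t^*$. For $j\ge1$, this improves the factor $\rho^{-j}$ in \eqref{eq:pointwise} to $\rho^{\theta-j}$. The first term in \eqref{eq:deriv} may therefore be replaced by $\rho(y-z)^{\theta-m}M(z)$. Since $\rho^{\theta-m}\in L^{d/m}$, Step 3 now works with $\ell=d/m$, for which the target space in \eqref{eq:sobolev} is $H^{d/2}$. Step 4 is unchanged.
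\end{proof}

\end{document}
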